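# Enhancing the spectral gap of networks by node removal with a performance guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral gap of a network, i.e., the second smallest eigenvalue of its Laplacian matrix, can often be increased by removing nodes. Existing strategies for choosing the nodes are either heuristic or have guarantees that lose a factor depending on the degree and on the gap itself. We propose a sequential strategy that accumulates the squared entries of successive Fiedler vectors. It needs one eigenvector per removed node, as does the perturbative strategy of Watanabe and Masuda. We prove that, on every network with $N$ nodes and for $k\le K=o(N)$, it removes at most $K$ nodes and attains at least $(1-o(1))(1-k/(K+1))$ times the largest gap attainable by removing $k$ nodes. A variant gives a constant-factor guarantee when any fixed fraction of the nodes is removed, with an arbitrarily small additional fraction. In contrast, the perturbative and optimal sequential strategies can miss the optimum by a factor of order $N$. We also give an asymptotically tight comparison with the addition and rewiring of links, and show that arbitrarily accurate approximation is NP-hard.

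## I. Introduction

The structure of a network influences the dynamics on it largely through a few eigenvalues. In particular, the second smallest Laplacian eigenvalue $\lambda_2$, called the spectral gap, governs the onset of synchronization in a broad class of systems and the speed of consensus and diffusion [1,2]. It is therefore useful to know how much $\lambda_2$ can be raised by a small intervention.

Watanabe and Masuda proposed to raise $\lambda_2$ by removing nodes [3]. They showed numerically that a perturbative rule performs about as well as choosing the best single node in each step. Semidefinite relaxations were later proposed and tested numerically [4], and the effect of removing one node has been bounded [5]. These studies give no approximation guarantee relative to the best set of nodes.

Guarantees have been obtained in the study of expander graphs. The closest work is by Oveis Gharan and Rezaei [6]. Suppose that a $\Delta$-regular network with $N$ nodes has an induced subnetwork with at least $\delta N$ nodes and gap $\gamma$. Their two general algorithms retain at least $3\delta N/8$ nodes and guarantee gaps of order
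$$
\frac{\delta^2\gamma^2}{\Delta\log^2\delta}\qquad\text{and}\qquad \frac{\gamma\, e^{-O(\Delta/\gamma)}}{\log^2\delta},\tag{1}
$$
respectively. Methods for pruning a damaged expander [7,8] work with cuts, so that Cheeger's inequality again yields a gap of order $\gamma^2/\Delta$. Relative to $\gamma$, all these guarantees vanish as $\gamma/\Delta\to0$.

In this study, we eliminate this loss. We develop a cumulative strategy whose approximation ratio depends neither on the degrees nor on $\gamma$, and tends to 1 when $k\ll K\ll N$. Here $K$ is the number of nodes that the strategy may remove, and $k$ is the number allowed to the optimum. To the best of our knowledge, no constant ratio was previously known. We also extend the strategy to the removal of half or more of the nodes.

Several ingredients are borrowed. Scoring points by their squared projections on an extremal eigenvector is the filtering method of robust statistics [9,10]. Raising scores until one saturates is familiar from covering algorithms [11]. The overlapping splits of our second strategy, and their control by a sum of squared sizes, come from the multifilter method [12,13]. The logarithmic cutoff in Lemma 2 is a standard device of analysis. The difficulty specific to networks is that a wrongly removed node takes its links with it and may create new bottlenecks. We control this effect by an embedding in which all removed nodes occupy a single point.

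## II. Strategies for sequential node removal

Let $G$ be an undirected and unweighted network with node set $V$ and $|V|=N$. It need not be connected. We write $G[U]$ for the subnetwork induced by $U\subseteq V$. For a scalar or vector-valued function $f$ with mean $\bar f$ on $U$, let
$$
\mathcal E_U(f)=\sum_{\text{links }\{i,j\}\subseteq U}|f_i-f_j|^2,\qquad \mathrm{Var}_U(f)=\sum_{i\in U}|f_i-\bar f|^2 ,
$$
where $|\cdot|$ is the Euclidean norm. The variational characterization of $\lambda_2$, applied to each coordinate, gives
$$
\lambda_2(G[U])\,\mathrm{Var}_U(f)\le \mathcal E_U(f).\tag{2}
$$
A Fiedler vector of $G[U]$ is a unit vector $u$ with $\sum_i u_i=0$ and $\mathcal E_U(u)=\lambda_2(G[U])$. For $0\le k\le N-2$, our baseline is the global optimum
$$
\gamma_k=\max\{\lambda_2(G[T]) : |T|\ge N-k\}.
$$

We compare the following strategies. In each of them, $U$ is the set of remaining nodes and $u$ is any Fiedler vector of $G[U]$.

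- *Earlier strategies* [3]: The degree-based and betweenness-based strategies remove a node with the smallest degree and the smallest betweenness centrality, respectively. The optimal sequential strategy removes a node whose removal leaves the largest gap. The perturbative strategy removes a node $i$ maximizing
$$
\frac{\sum_{j\sim i}u_j(u_i-u_j)}{1-u_i^2}=\frac{\lambda_2u_i^2-\sum_{j\sim i}(u_i-u_j)^2}{1-u_i^2},\tag{3}
$$
where the sums run over the remaining neighbors of $i$.

- *Cumulative strategy*: Each node carries a score $p_i$, initially 0. In each step, we compute $u$ and set
$$
\tau=\min_{i\in U:\,u_i\ne0}\frac{1-p_i}{u_i^2},\qquad p_i\leftarrow p_i+\tau u_i^2\quad(i\in U).\tag{4}
$$
We then remove one node attaining the minimum; its score is now 1. Let $G_t$ be the network after $t$ removals. Given a budget $K\le N-2$, we return the network with the largest gap among $G_0,\dots,G_K$, and denote this gap by $\Lambda_K$.

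- *Branching strategy*: This variant takes $k$ and $K\ge k$ as inputs. Put
$$
n=N-k,\qquad J=2\lceil\log_2\log_2(4N/n)\rceil .
$$
Starting from $U=V$ and zero scores, each branch repeats the following while $|U|\ge\max\{N-K,\,3n/4\}$.

  Record $G[U]$ and compute $u$. Let $a$ and $b$ be the $(\lfloor n/4\rfloor+1)$th smallest and largest entries of $u$, so that $a\le b$. Let $g_i=(u_i-b)_+-(a-u_i)_+$, where $z_+=\max\{z,0\}$.

  (i) If $|g|\ge1/2$, apply Eq. (4) with $g$ in place of $u$ and remove the selected node.

  (ii) Otherwise, put $c_j=a+j(b-a)/J$. Let $F_j$ be the fraction of $U$ with $u_i\le c_j$ for $0\le j<J$, and let $F_J$ be the fraction with $u_i<b$. Choose $j\in\{1,\dots,J\}$ such that
$$
F_j^2+(1-F_{j-1})^2\le1 .\tag{5}
$$
  We show in Sec. III E that such a $j$ exists. Write $[c_{j-1},c_j]=[c-w,c+w]$ and $g_i^\pm=(\pm(u_i-c))_+/w$. Split into two branches, each with its own copy of the scores. In branch $\pm$, raise each $p_i$ at rate $(g_i^\pm)^2$ for unit time, removing every node whose score reaches 1.

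  Finally, return the recorded network with the largest gap.

## III. Results

We first state the guarantees and compare them with other approaches. The guarantees are proved in Secs. III D and III E.

### A. General networks

The main theorem allows the competing solution to add links as well as to remove nodes.

**Theorem 1.** *Let $0\le k<N/2$ and $k\le K\le N-2$. Suppose that a network with gap $\gamma$ can be obtained from $G$ by removing at most $k$ nodes and adding at most $m$ links. Put $\sigma=1-2k/N$. For any real $D$ with $0<D\le\min\{K+1-k,\ \sigma^2(N-k)/4\}$, define*
$$
\ell=1+\frac12\ln\frac{\sigma^2(N-k)}{D},\qquad \theta=\frac{4\ell^2-\pi^2}{4\ell^2+\pi^2}>0 .
$$
*Then the cumulative strategy satisfies*
$$
\Lambda_K\ \ge\ \sigma^2\,\frac{\theta D\gamma-m}{k+D}.\tag{6}
$$

If $K+1\le N/10$, then $D=K+1-k$ is admissible. With $m=0$, we obtain
$$
\Lambda_K\ \ge\ \left[1-O\!\left(\frac1{\ln^2(N/(K+1))}\right)\right]\left(1-\frac{k}{K+1}\right)\gamma_k ,\tag{7}
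$$
with an absolute implied constant. The strategy does not use $k$, so one run satisfies Eq. (7) for all $k\le K$.

For $k=o(N)$ and fixed $\varepsilon\in(0,1)$, removing at most $k/\varepsilon$ nodes therefore yields a gap of at least $(1-\varepsilon-o(1))\gamma_k$. Even with no extra budget, i.e., $K=k$, the ratio is at least $(1-o(1))/(k+1)$. For $k=0.001N$ and $K+1=0.01N$, Eq. (6) gives $\Lambda_K\ge0.57\gamma_k$.

The next theorem has no restriction on $k/N$.

**Theorem 2.** *Let $0\le k\le N-2$ and $K\ge k$. The branching strategy computes polynomially many Fiedler vectors. It returns a network with at least $N-K$ nodes whose gap is at least*
$$
\frac{n\,\min\{K+1-k,\ n/100\}}{240\,J^2N^2}\ \gamma_k .\tag{8}
$$

For $k=fN$ and $K=(f+\varepsilon)N$ with fixed $f<1$ and $\varepsilon>0$, this is a constant fraction of $\gamma_k$. With $\delta=n/N$ and $K=k+\lfloor n/100\rfloor$, we retain at least $0.99\,\delta N$ nodes and obtain a gap of order at least $\delta^2\gamma_k/J^2$, where $J$ grows only as $\log\log(1/\delta)$. Up to an absolute constant, this improves the first bound in Eq. (1) for all parameters, and it does not require regularity. For fixed $\delta$, it also removes the exponential loss in the second bound. The second bound remains better when $\delta\to0$ with $\gamma/\Delta$ fixed.

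Exact eigenvectors are unnecessary. The proofs use only that each $u$ has unit norm and zero sum, together with an upper bound on $\mathcal E_U(u)$. If we use vectors with $\mathcal E_U(u)\le(1+\eta)\lambda_2(G[U])$ and return the network with the largest $\mathcal E_U(u)$, both guarantees lose only a factor $1+\eta$. For fixed $\eta$, such a vector can be computed with high probability in time nearly linear in the size of the network [14].

### B. Model networks

None of the four earlier strategies has a comparable guarantee. We use Fiedler's bound: the gap of a noncomplete network is at most its smallest degree [15].

**Proposition 1.** *For every $N\ge6$, there is a connected network on which the cumulative strategy reaches the gap $N-2$ after two removals, whereas the perturbative, optimal sequential, and betweenness-based strategies keep the gap at most 2 throughout their first $N-4$ removals.*

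*Proof.* Take a clique of $q\ge3$ nodes and attach a path $a_1b_1b_2a_2$, where $a_1,a_2$ belong to the clique and $b_1,b_2$ are new. Let $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$, and let $C$ consist of the other $q-2$ nodes. For vectors constant on each of these sets, the eigenvalue equations are
$$
u_B-u_A=\lambda u_B,\qquad (u_A-u_B)+(q-2)(u_A-u_C)=\lambda u_A,\qquad 2(u_C-u_A)=\lambda u_C .
$$
The nonzero eigenvalues solve $\lambda^2-(q+2)\lambda+q+2=0$. One root lies in $(1,2)$ and the other exceeds 2. The remaining Laplacian eigenvalues are $q$, from zero-sum vectors on $C$, and those of $\begin{pmatrix}3&-1\\-1&q+1\end{pmatrix}$, from antisymmetric vectors on $A\cup B$. All of these are at least 2. Hence $\lambda=\lambda_2\in(1,2)$ is simple and, up to normalization,
$$
u_B=1,\qquad u_A=1-\lambda,\qquad u_C=-\frac{2(2-\lambda)}{q-2}.
$$

Each of the three earlier strategies removes a node of $C$:

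- The numerator of Eq. (3) equals $\lambda(1-\lambda)<0$ on $B$, is at most $\lambda(\lambda-1)^2-\lambda^2<0$ on $A$, and equals $\lambda u_Au_C>0$ on $C$.
- Removing a node of $A\cup B$ leaves a node of degree 1, and hence a gap of at most 1. Removing a node of $C$ leaves a gap larger than 1.
- The nodes of $C$ are exactly those with zero betweenness centrality.

Starting from $q=N-2$, this repeats until the 4-cycle remains, whose gap is 2.

For $q\ge4$, we have $|u_A|,|u_C|<u_B$. The first cumulative step therefore raises exactly the two scores on $B$ to 1 and removes, say, $b_1$. The next Fiedler vector is proportional to $q-1$ at $b_2$, 0 at $a_2$, and $-1$ elsewhere. Thus $b_2$ is removed with $\tau=0$. The remaining clique has gap $N-2$. ∎

For the degree-based strategy, take the complete bipartite network with parts of sizes $d\ge2$ and $q>d$. Attach a clique of $d+2$ nodes by one link to the smaller part. Removing the clique shows that $\gamma_{d+2}\ge d$. However, the strategy spends its first $q-d$ removals on the larger part. Throughout these removals, Eq. (2) applied to the indicator of the clique gives $\lambda_2\le1/(d+2)+1/(2d)\le2/d$.

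### C. Comparison to the rewiring strategy

The gap can also be raised by rewiring links [16]. In two numerical examples, node removal was found to be roughly as effective as rewiring [3]. Theorem 1 gives a comparison for all networks. Because deleting links never raises the gap, rewiring $m$ links is no better than adding $m$ links. Setting $k=0$, $D=m/(\varepsilon\gamma)$, and $K=\lfloor D\rfloor$, we obtain the following.

**Corollary 1.** *Suppose that adding or rewiring $m\ge1$ links can give $G$ the gap $\gamma>0$. Let $\varepsilon>0$ satisfy $m/(\varepsilon\gamma)\le N/4$. Then the cumulative strategy attains a gap of at least $(\theta-\varepsilon)\gamma$ by removing at most $m/(\varepsilon\gamma)$ nodes, where $\theta=1-O(1/\ln^2(\varepsilon\gamma N/m))$.*

In particular, if $m=o(\gamma N)$ arbitrary links fail in a network with gap $\gamma$, then removing $o(N)$ nodes restores the gap $(1-o(1))\gamma$. For comparison, the pruning theorem of Ref. [8] preserves one sixth of the conductance, which guarantees only a gap of order $\gamma^2/\Delta$.

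For $k=0$ and $D=K+1$, Eq. (6) reads $\Lambda_K\ge\theta\gamma-m/(K+1)$. This is asymptotically optimal among all methods of node removal, regardless of their computational cost. To see this, let $a$ and $b$ be positive integers. Take a clique of $q>K+a+b$ nodes and $K+1$ extra nodes, each linked to the same $a$ clique nodes.

Adding $m=b(K+1)$ links joins every extra node to the same $a+b$ clique nodes. The result is the join of a clique of size $a+b$ with a disconnected network, so its gap is $\gamma=a+b$. On the other hand, removing at most $K$ nodes from the original network leaves a noncomplete network with a node of degree at most $a$. Hence $\gamma_K\le a=\gamma-m/(K+1)$, whereas $\theta\to1$ as $q\to\infty$.

### D. Accuracy of the cumulative strategy

Both new strategies consist of steps of the following form. In step $t$, a vector $g^{(t)}$ on the remaining set $U_t$ is chosen, and $\tau_t(g_i^{(t)})^2$ is added to $p_i$. No score exceeds 1, and a node is removed only when its score is 1. Extend $g^{(t)}$ by zero outside $U_t$, and assign to node $i$ the position
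$$
x_i=\big(\sqrt{\tau_0}\,g_i^{(0)},\ \sqrt{\tau_1}\,g_i^{(1)},\ \dots\big).\tag{9}
$$
Then $|x_i|^2=p_i\le1$, and the removed nodes lie on the unit sphere. We let $\tau_0,\tau_1,\dots$ grow from zero to their final values one after another. The positions then move continuously, and we may stop at any moment.

The first lemma accounts for all links of $G$, including those that have been lost.

**Lemma 1.** *Let $\Phi$ be a $\beta$-Lipschitz map between Euclidean spaces that is constant on $\{|x|\ge1\}$. At every moment,*
$$
\mathcal E_V(\Phi(x))\le\beta^2\sum_t\tau_t\,\mathcal E_{U_t}(g^{(t)}).
$$

*Proof.* For a link $\{i,j\}$, let $W_{ij}$ be the sum of $\tau_t(g_i^{(t)}-g_j^{(t)})^2$ over the steps in which both ends are present. It suffices to show that $|\Phi(x_i)-\Phi(x_j)|\le\beta\sqrt{W_{ij}}$. If neither end has been removed, this holds because $W_{ij}=|x_i-x_j|^2$.

Otherwise, suppose that $j$ was removed first, with ties allowed. Let $x_i'$ be the position of $i$ at that time. Then
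$$
\sqrt{W_{ij}}=|x_i'-x_j|\ge1-|x_i'|\ge1-|x_i|.
$$
The value $\Phi(x_j)$ is also taken at a point of the unit sphere nearest to $x_i$. Therefore $|\Phi(x_i)-\Phi(x_j)|\le\beta(1-|x_i|)$. ∎

We next construct a map that collapses the unit sphere to a point, preserves the norm in the unit ball, and is nearly 1-Lipschitz.

**Lemma 2.** *Let $\ell>0$ and $\omega=\pi/(2\ell)$. For every $s$, there is a map $\Psi:\mathbb R^s\to\mathbb R\times\mathbb R^s$ such that*

*(a) $|\Psi(y)|=\min\{|y|,1\}$, and $\Psi(y)=(1,0)$ for $|y|\ge1$;*

*(b) $|\Psi(y)-\Psi(y')|^2\le(1+\omega^2)\min\{|y-y'|^2,1\}$;*

*(c) $|\Psi(y)-(0,y)|\le\omega e^{\ell-1}|y|^2$ for $|y|\le1$.*

*Proof.* Write $y=r\hat y$ with $|\hat y|=1$. For $r\le1$, put
$$
\varphi(r)=\omega(\ell+\ln r)_+,\qquad A(r)=r\sin\varphi(r),\qquad B(r)=r\cos\varphi(r),
$$
with $\varphi(0)=0$. For $r\ge1$, put $(A,B)=(1,0)$. These definitions agree at $r=1$ because $\varphi(1)=\pi/2$. The map $\Psi(y)=(A(r),B(r)\hat y)$ satisfies (a).

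With primes referring to $y'$, we have
$$
|\Psi(y)-\Psi(y')|^2=(A-A')^2+(B-B')^2+BB'|\hat y-\hat y'|^2,
$$
$$
|y-y'|^2=(r-r')^2+rr'|\hat y-\hat y'|^2 .
$$
The curve $r\mapsto(A,B)$ has speed at most $\sqrt{1+\omega^2}$, and $0\le B(r)\le r$. Hence $\Psi$ is $\sqrt{1+\omega^2}$-Lipschitz. For the other half of (b), we may assume $r,r'\le1$. Comparing both values with $\Psi(0)$, or both with $(1,0)$, bounds their distance by $\sqrt{1+\omega^2}\min\{r+r',\,2-r-r'\}\le\sqrt{1+\omega^2}$.

Finally, for $r\le1$, the vectors $\Psi(y)$ and $(0,y)$ have length $r$ and form the angle $\varphi(r)$. Their distance is at most $r\varphi(r)$. The inequality $\ln z\le z/e$ gives $\varphi(r)\le\omega e^{\ell-1}r$, which proves (c). ∎

*Proof of Theorem 1.* Let $T$ be the node set of the competing network, so that $|T|\ge N-k$. Put $\kappa=k/(N-k)<1$, and note that $\sigma=(1-\kappa)/(1+\kappa)$.

*Centering.* Each $g^{(t)}$ is a unit vector with zero sum. Therefore
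$$
\sum_{i\in V}x_i=0,\qquad P:=\sum_{i\in V}|x_i|^2=\sum_t\tau_t .
$$
Let $\bar x$ be the mean of $x_i$ over $T$. Since $|T|\bar x=-\sum_{i\notin T}x_i$, we have $|\bar x|\le\kappa$ and $|T||\bar x|^2\le k\kappa$. Define
$$
y_i=\frac{x_i-\bar x}{1-\kappa},\qquad Q=\sum_{i\in T}\min\{|y_i|,1\}^2 .
$$
Then $\sum_{i\in T}y_i=0$ and $|y_i|\le1/\sigma$. Every removed node has $|y_i|\ge1$.

*Choice of the moment.* Consider the $K+1$ steps that use the Fiedler vectors of $G_0,\dots,G_K$. They remove at least $K+1-k$ nodes of $T$. Thus $Q$ varies continuously from 0 to at least $D$. We stop at a moment when $Q=D$. Since $|y_i|\le\min\{|y_i|,1\}/\sigma$, at this moment
$$
P\le k+|T||\bar x|^2+(1-\kappa)^2\sum_{i\in T}|y_i|^2\le k(1+\kappa)+(1+\kappa)^2D\le(1+\kappa)^2(k+D).\tag{10}
$$
We use the test function $f_i=\Psi(y_i)$, with $\ell$ as in the theorem.

*Variance.* For every $i$,
$$
|f_i-(0,y_i)|\le\frac{\omega e^{\ell-1}}{\sigma}\min\{|y_i|,1\}^2 .
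$$
For $|y_i|\le1$, this follows from Lemma 2(c). For $|y_i|>1$, the left side is $\sqrt{1+|y_i|^2}\le\sqrt2/\sigma$, whereas $\omega e^{\ell-1}\ge\pi/2>\sqrt2$. Summing over $T$ gives $|\sum_{i\in T}f_i|\le\omega e^{\ell-1}D/\sigma$. By Lemma 2(a) and the definition of $\ell$,
$$
\mathrm{Var}_T(f)=D-\frac{1}{|T|}\Big|\sum_{i\in T}f_i\Big|^2\ge D-\frac{\omega^2e^{2\ell-2}D^2}{\sigma^2(N-k)}=(1-\omega^2)D.\tag{11}
$$

*Energy.* With $\bar x$ fixed at the chosen moment, the map $x\mapsto\Psi((x-\bar x)/(1-\kappa))$ is constant on $\{|x|\ge1\}$. Its Lipschitz constant is at most $\sqrt{1+\omega^2}/(1-\kappa)$. Every vector used satisfies $\mathcal E_{U_t}(g^{(t)})\le\Lambda_K$. Lemma 1 and Eq. (10) give
$$
\mathcal E_T(f)\le\frac{1+\omega^2}{(1-\kappa)^2}\Lambda_KP\le\frac{1+\omega^2}{\sigma^2}\Lambda_K(k+D).
$$
By Lemma 2(b), the added links contribute at most $(1+\omega^2)m$ more. Applying Eq. (2) to the competing network and using Eq. (11), we obtain
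$$
\gamma(1-\omega^2)D\le(1+\omega^2)\left[\frac{\Lambda_K(k+D)}{\sigma^2}+m\right].
$$
This is Eq. (6), because $\theta=(1-\omega^2)/(1+\omega^2)$. ∎

### E. Accuracy of the branching strategy

*Proof of Theorem 2.* We first check that case (ii) is well defined. Since $u$ has unit norm and zero sum,
$$
1\le\Big|u-\frac{a+b}2\mathbf 1\Big|\le|g|+\frac{\sqrt N\,(b-a)}2 .
$$
Thus $|g|<1/2$ implies $b-a>1/\sqrt N$, and so $w>1/(2J\sqrt N)$.

Put $\alpha=n/(4N)$. Both $F_0$ and $1-F_J$ exceed $\alpha$. If Eq. (5) failed for every $j$, we would have
$$
F_j^2>1-(1-F_{j-1})^2\ge F_{j-1},\qquad (1-F_{j-1})^2>1-F_j^2\ge1-F_j .
$$
Iterating from the two ends, both $F_{J/2}$ and $1-F_{J/2}$ would exceed $\alpha^{2^{-J/2}}\ge1/2$, which is impossible.

*Cost.* Branch $+$ removes all nodes with $u_i\ge c_j$, and branch $-$ removes all nodes with $u_i\le c_{j-1}$. Each removes more than $n/4$ nodes, so any path through the branching tree contains at most $4N/n$ splits. By Eq. (5), the squared sizes of the two resulting sets sum to at most $|U|^2$. A set is split only if it has at least $3n/4$ nodes, so there are at most $(4N/(3n))^2$ splits at each depth. Between splits, a branch takes at most $N$ steps. The total number of steps is therefore polynomial.

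*Choice of the path.* Let $T$ attain $\gamma_k$, so that $|T|\ge n$. In case (i), $g$ has at most $n/2$ nonzero entries. In case (ii), $g^+$ and $g^-$ have disjoint supports, so one of them is nonzero on at most half of $T$. We follow that branch. Its unit time interval, cut at the removal times, is a sequence of steps as in Sec. III D whose values of $\tau_t$ sum to 1.

Along this path, each coordinate in Eq. (9) vanishes on at least half of $T$. The Cauchy–Schwarz inequality, applied to each coordinate, gives
$$
\Big|\sum_{i\in T}x_i\Big|^2\le\frac{|T|}2\sum_{i\in T}|x_i|^2 .\tag{12}
$$
By the end of the path, at least $\min\{K+1-k,\,n/4\}$ nodes of $T$ have been removed. We may therefore stop when $\sum_{i\in T}|x_i|^2=D$, where $D=\min\{K+1-k,\,n/100\}$.

*Variance.* Let $f_i=\Psi(x_i)$ with $\ell=1$. Lemma 2 and Eq. (12) give
$$
\mathrm{Var}_T(f)\ge D-\frac1{|T|}\left(\sqrt{\frac{|T|D}2}+\frac{\pi D}2\right)^2\ge D\left[1-\left(\frac1{\sqrt2}+\frac\pi{20}\right)^2\right]\ge\frac D4 .
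$$

*Energy.* Let $\Lambda$ be the largest recorded gap. In case (i), $g$ is a 1-Lipschitz function of $u$, so $\mathcal E_U(g)\le\Lambda\le4\Lambda|g|^2$. Since $\sum_t\tau_t|g^{(t)}|^2=\sum_ip_i\le N$, these steps contribute at most $4\Lambda N$ to the sum in Lemma 1. Each split contributes at most $\Lambda/w^2\le4J^2N\Lambda$. Using Eq. (2) and $J\ge2$, we obtain
$$
\frac{\gamma_kD}4\le\mathcal E_V(f)\le\left(1+\frac{\pi^2}4\right)\left(4N+\frac{16J^2N^2}n\right)\Lambda\le\frac{60J^2N^2}{n}\Lambda ,
$$
which is Eq. (8). ∎

### F. Limit on the attainable accuracy

Some loss in the gap or in the budget is unavoidable.

**Theorem 3.** *Unless $\mathrm P=\mathrm{NP}$, there is a constant $\eta>0$ for which no polynomial-time algorithm, given $G$ and $k$, always removes at most $(1+\eta)k$ nodes and leaves a gap of at least $(1-\eta)\gamma_k$. This holds even if $k/N$ is restricted to be below any fixed positive constant.*

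*Proof.* It is NP-hard to approximate the minimum vertex cover of a cubic graph within some constant factor larger than 1 [17]. Let $H$ be a cubic graph with $\nu$ vertices and minimum cover size $k$, so that $\nu/2\le k\le\nu$. Let $\eta\le1/2$.

We construct $G$ from a clique of $q\ge5\nu/\eta$ nodes, one node for each vertex $v$ of $H$, and one node for each edge $e$ of $H$. Each edge node is linked to its two vertex nodes and to the same four clique nodes. Increasing $q$ makes $k/N$ as small as required.

First, remove a minimum cover. Let $f$ be a real function on the remaining set $T$, shifted to have zero sum on the clique. The links inside the clique contribute $q\sum_{a}f_a^2$ to $\mathcal E_T(f)$, where $a$ runs over the clique. We use $(f_e-f_a)^2\ge(1-\eta)f_e^2-f_a^2/\eta$ and $q-3\nu/(2\eta)\ge2$ to obtain
$$
\mathcal E_T(f)\ge2\sum_af_a^2+(1-\eta)\Big[4\sum_ef_e^2+\sum_{v\in T,\ e\ni v}(f_e-f_v)^2\Big].
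$$
Each edge node has at most one remaining vertex node as a neighbor, and each remaining vertex node has three neighbors. Since $2f_e^2+(f_e-f_v)^2\ge\frac23f_v^2$, the right side is at least $2(1-\eta)|f|^2$. Hence $\gamma_k\ge2(1-\eta)$.

Second, let $U$ result from any removal of at most $(1+\eta)k\le2\nu$ nodes. Let $h$ be the number of edges of $H$ whose vertex nodes both remain, and suppose that $h>0$. Define $f$ on $U$ to be 0 on the clique, 1 on the vertex nodes, and $j/(j+2)$ on an edge node with $j$ remaining vertex neighbors.

Each remaining vertex node contributes $-2$ to $\mathcal E_U(f)-2|f|^2$. An edge node together with its links contributes at most $2j/(j+2)$, whether or not it has been removed. This equals $2j/3$ for $j=0,1$ and $2j/3-1/3$ for $j=2$. Because $H$ is cubic, summation gives $\mathcal E_U(f)-2|f|^2\le-h/3$.

The support of $f$ has at most $5\nu/2\le\eta|U|$ nodes. Therefore $|f|^2\le5\nu/2$ and $\mathrm{Var}_U(f)\ge(1-\eta)|f|^2$. By Eq. (2),
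$$
\lambda_2(G[U])\le\frac{2}{1-\eta}\left(1-\frac h{15\nu}\right).
$$
If $\lambda_2(G[U])\ge(1-\eta)\gamma_k$, it follows that $h\le45\eta\nu\le90\eta k$. The removed vertex nodes, together with one end of each of these $h$ edges, form a cover of size at most $(1+91\eta)k$. This conclusion also holds if $h=0$.

Running the supposed algorithm for every candidate value of $k$ and keeping the smallest cover thus gives a $(1+91\eta)$-approximation. For small $\eta$, this implies $\mathrm P=\mathrm{NP}$. ∎

## IV. Conclusions

We introduced a cumulative strategy for enhancing the spectral gap by sequential node removal. At the cost per step of the perturbative strategy, it approaches the global optimum on every network when $k\ll K\ll N$. A branching variant covers the removal of any fixed fraction of the nodes. Neither guarantee depends on the degrees or on the size of the optimal gap. The proofs of Theorems 1 and 2 apply unchanged to nonnegative link weights, with $m$ denoting the total added weight.

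Our results are worst-case bounds, and we have not tested the strategies numerically. The perturbative strategy may do better on a particular network, in which case taking the better of the two outputs retains the guarantee. The guaranteed constants are small when a large fraction of the nodes is removed. It remains open whether the factor $1-k/(K+1)$ is optimal for polynomial-time algorithms, and whether the logarithmic correction in Eq. (7) is necessary.
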